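\documentclass[leqno,11pt]{amsart}
\usepackage{bm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dr}{\,{\rm d}r}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\wO}{\widetilde\Omega}
\newcommand{\wJ}{\widetilde J}
\newcommand{\wU}{\widetilde U}

\begin{document}

\title[Regularity from the swirl at a single time]{Regularity of axisymmetric solutions to the 3D Navier--Stokes equations from the swirl at a single time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
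We prove regularity criteria for axisymmetric solutions to the 3D Navier--Stokes equations that use the swirl at a single time and otherwise only the energy. If $\bm u_0\in L^2$, and $\Gamma_0=ru_0^\theta$ is bounded and satisfies
$$
|\Gamma_0|\le c_*|\ln r|^{-5/4}
$$
near the axis, then every axisymmetric Leray solution is smooth on a time interval determined by the energy and the swirl alone. Locally, a singular point forces $\Gamma$ to concentrate at every time shortly before it. If the swirl has one sign, then a point $(x_0,t_0)$ is regular as soon as $\bm u(\cdot,t_0)$ is $C^\sigma$ near $x_0$ for some $\sigma>\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns possible singularities of axisymmetric solutions to the 3D Navier--Stokes equations. We show that they can be excluded by looking at the swirl at one instant, even when the scale-invariant quantities of the solution are as large as the energy inequality permits. We first fix the setting.

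The equations for the velocity $\bm u$ and the pressure $\Pi$ are
\begin{equation}\label{NS}
\partial_t\bm u+(\bm u\cdot\nabla)\bm u-\Delta\bm u+\nabla\Pi=0,\qquad \nabla\cdot\bm u=0 .
\end{equation}
Leray \cite{Leray} constructed a global weak solution for every divergence-free $\bm u_0\in L^2(\R^3)$. The energy is supercritical, and it is not known whether such a solution is smooth even on a short interval $(0,T_0)$. At the critical level, the $L^3$ norm is unbounded before a singular time \cite{ESS}, and in fact tends to infinity \cite{Ser12}. The local theory uses the following class, due to Caffarelli, Kohn and Nirenberg \cite{CKN}; see also \cite{LS}.

\begin{defn}
Let $O\subset\R^3$ be a ball and $I$ a bounded open interval. A distributional solution $(\bm u,\Pi)$ of \eqref{NS} is a \emph{suitable weak solution} in $O\times I$ if $\bm u\in L^\infty(I;L^2(O))\cap L^2(I;H^1(O))$, $\Pi\in L^{3/2}(O\times I)$, and, in the sense of distributions,
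$$
(\partial_t-\Delta)|\bm u|^2+2|\nabla\bm u|^2+\nabla\cdot\big((|\bm u|^2+2\Pi)\bm u\big)\le0 .
$$
A \emph{Leray solution} is a Leray--Hopf solution in $\R^3\times(0,\infty)$ that is locally suitable and satisfies the energy inequality from time $0$ and from almost every later time.
\end{defn}

For $z_0=(x_0,t_0)$ put $Q(z_0,R)=B(x_0,R)\times(t_0-R^2,t_0)$. We omit the center when it is the origin, and write $L^{p,q}=L^q_tL^p_x$. The scaled quantities are
\begin{align*}
A(z_0,R)&=\sup_{t_0-R^2<t<t_0}\frac1R\int_{B(x_0,R)}|\bm u|^2\dx, &
E(z_0,R)&=\frac1R\iint_{Q(z_0,R)}|\nabla\bm u|^2\dx\dt,\\
C(z_0,R)&=\frac1{R^2}\iint_{Q(z_0,R)}|\bm u|^3\dx\dt, &
D(z_0,R)&=\frac1{R^2}\iint_{Q(z_0,R)}|\Pi|^{3/2}\dx\dt .
\end{align*}
The point $z_0$ is \emph{regular} if $\bm u$ is bounded in some $Q(z_0,R)$, and \emph{singular} otherwise.

All solutions below are axisymmetric. That is, with $r=\sqrt{x_1^2+x_2^2}$,
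$$
\bm u=\bm b+u^\theta\bm e_\theta,\qquad \bm b=u^r\bm e_r+u^3\bm e_3,
$$
where $u^r,u^\theta,u^3$ and $\Pi$ depend only on $(r,x_3,t)$. The function $\Gamma=ru^\theta$ solves
\begin{equation}\label{Gamma}
\cL\Gamma=0,\qquad \cL=\partial_t+\bm b\cdot\nabla-\Delta+\frac2r\partial_r .
\end{equation}
The singular set has zero one-dimensional Hausdorff measure \cite{CKN,LS}, so it lies on the axis. Hence $\Gamma(x,t)$ is defined and continuous for $r>0$, up to and including the final time. For a suitable weak solution in $Q(1)$, it is bounded in $Q(\frac38)$ by \cite[Lemma 2.1]{CTZ}.

Global regularity is classical when $u^\theta=0$ \cite{Lad,UY}, and open otherwise. Two groups of conditional results are relevant here.

The first group restricts the size of the velocity. Scale-invariant bounds exclude singularities by Chen, Strain, Tsai and Yau \cite{CSTY}, Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}, and Seregin \cite{Ser20}; see Q.~Zhang \cite{Zh} for a one-sided version. Pan \cite{Pan}, Seregin \cite{Ser22}, and Chen, Tsai and Zhang \cite{CTZ} allowed a loss of a power of $\ln\ln\frac1R$. In particular, it is shown in \cite{CTZ} that a bound
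\begin{equation}\label{loglog}
A(z_0,R)\le K\Big(\ln\ln\frac{100}R\Big)^{\mu},\qquad \mu<\frac18,
\end{equation}
along the axis gives $|\Gamma|\le Ne^{-c|\ln r|^\tau}$ for every $\tau<1$.

The second group restricts the swirl. Chen, Fang and Zhang \cite{CFZ} proved regularity when $|\Gamma|\le Nr^\alpha$ with $\alpha>0$. Lei and Zhang \cite{LZ} relaxed this to $N|\ln r|^{-2}$, and Wei \cite{Wei} to $|\ln r|^{-3/2}$. Recently Palasek \cite{Pal} reached
\begin{equation}\label{log}
|\Gamma|\le c_*|\ln r|^{-5/4},\qquad 0<r\le r_0,
\end{equation}
with a small absolute constant $c_*$. Lei and Ren \cite{LR} gave a local quantitative form of Wei's result, and Li and Pan \cite{LP} combined logarithmic assumptions on $\bm b$ and $\Gamma$. Each of these hypotheses is imposed throughout a time interval.

Our aim is to pass from one time to a time interval. We replace \eqref{loglog} by the power bound
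\begin{equation}\label{power}
A(z_0,R)+E(z_0,R)\le KR^{-\beta}\quad\text{for all } z_0=(0,0,x_{0,3},0),\ |x_{0,3}|\le\tfrac14,\ 0<R\le\tfrac18,
\end{equation}
where $0<\beta\le1$. \emph{For $\beta=1$, every suitable weak solution in $Q(1)$ satisfies \eqref{power}.} The key estimate is the following.

\begin{prop}\label{key}
For $0<\delta<1$ there are constants $N$ and $L_0$, depending only on $\delta$, with the following property. Let $x_0$ lie on the axis, $R>0$ and $L\ge L_0$. Let $(\bm u,\Pi)$ be an axisymmetric suitable weak solution in $B(x_0,LR)\times(t',t_0)$, $t'<t_0-R^2$, with $|\Gamma|\le M$ and
\begin{equation}\label{diss}
\frac1R\int_{t_0-R^2}^{t_0}\int_{B(x_0,LR)}\Big(|\nabla\bm u|^2+\frac{|\bm u|^2}{(LR)^2}\Big)\dx\dt\le L^{2-\delta}.
\end{equation}
Put $Q'=B(x_0,R)\times(t_0-\frac12R^2,t_0)$. Then for every $\gamma\ge0$,
\begin{equation}\label{forward}
\sup_{Q'}|\Gamma|\le\gamma+\frac N{R^3}\int_{B(x_0,LR)\cap\{r<L^{2/3}R\}}\big(|\Gamma(x,t_0-R^2)|-\gamma\big)_+\dx+\frac{NM}L .
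\end{equation}
If moreover $\Gamma\ge0$, and $\Gamma(\cdot,t_0)\le Kr^\alpha$ for some $0<\alpha\le2$, then
\begin{equation}\label{backward}
\sup_{Q'}\Gamma\le\frac{NK}\alpha R^\alpha L^{2+\frac{2\alpha}3}+\frac{NM}L .
\end{equation}
\end{prop}

\textit{Remark.} The proof does not go through decay of oscillation, which is the source of the double logarithm in \eqref{loglog}. We build from the dissipation a weight that moves fast enough to absorb the transport by $\bm b$. We then use Nash's observation \cite{Nash} that $L^1$--$L^\infty$ smoothing needs only energy inequalities, which a divergence-free drift does not affect. Moving cutoffs were used for the enstrophy by Tao \cite{Tao}. For $\beta=1$, the radius $L^{2/3}R$ will be slightly larger than $(R^2)^{1/3}$. Away from the initial time, this radius is also suggested by the a priori bound $|\bm u|\lesssim r^{-2}|\ln r|^{1/2}$ of Lei, Navas and Zhang \cite{LNZ}.

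We deduce three theorems from Proposition \ref{key}. In the first two, $c_*>0$ is a sufficiently small absolute constant.

\begin{thm}\label{thm1}
Let $(\bm u,\Pi)$ be an axisymmetric suitable weak solution in $Q(1)$ that is singular at $(0,0)$, and let $0<\kappa<\frac13$. Then for every $t<0$ sufficiently close to $0$,
\begin{equation}\label{conc}
\Big|\Big\{x\in B(\tfrac12):\ r<|t|^\kappa,\ |\Gamma(x,t)|>6c_*\big|\ln|t|\big|^{-5/4}\Big\}\Big|\ge\frac{|t|^{3/2}}{(\ln|t|)^2}.
\end{equation}
If \eqref{power} holds, the same is true for $0<\kappa<\frac{3+\beta}{6+6\beta}$.
\end{thm}

Take $\kappa=\frac14$ and note that $4^{5/4}<6$. It follows that \eqref{log} implies regularity even if it holds only along a sequence of times $t_n\uparrow0$. Taking $\kappa$ close to $\frac13$, we also obtain at a singular point
$$
\lim_{t\uparrow0}|t|^{\sigma}\|u^\theta(\cdot,t)\|_{L^p(B(1/2))}=\infty,\qquad \frac92<p\le\infty,\quad \sigma<\frac13-\frac3{2p}.
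$$
Criteria of Serrin type for $u^\theta$, such as those in \cite{CFZ}, give faster growth, but only along some sequence of times.

The next theorem gives short-time regularity when the meridional part of the datum is an arbitrary $L^2$ field. Neither the energy nor $\|\Gamma_0\|_{L^\infty}$ has to be small.

\begin{thm}\label{thm2}
Let $\bm u$ be an axisymmetric Leray solution whose initial datum satisfies $\|\bm u_0\|_{L^2}+\|\Gamma_0\|_{L^\infty}\le K$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Gamma_0$ satisfies \eqref{log} for some $0<r_0<1$;
\item[(b)] $\|u_0^\theta\|_{L^p(\R^3)}\le K$ for some $\frac92<p<\infty$.
\end{enumerate}
Then $\bm u$ is smooth in $\R^3\times(0,T_0]$, where $T_0>0$ depends only on $(K,r_0)$ in case {\rm(a)} and only on $(K,p)$ in case {\rm(b)}.
\end{thm}

For smooth data this bounds the lifespan from below without any critical or subcritical norm of $\bm b_0$. Case (b) includes $u_0^\theta\in H^1$. Barker and Hu \cite{BH} showed that the $\dot H^1$ norm of the swirl can inflate in an arbitrarily short time, so the theorem is not a matter of propagating that norm.

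Finally, suppose that the swirl has one sign, a property that the Cauchy problem preserves. Then it is enough to look at the final time.

\begin{thm}\label{thm3}
Let $(\bm u,\Pi)$ be an axisymmetric suitable weak solution in $Q(1)$ with $u^\theta\ge0$. Suppose that \eqref{power} holds and that
\begin{equation}\label{final}
\Gamma(x,0)\le Kr^\alpha\quad\text{in }B(\tfrac12)\qquad\text{for some }\alpha>\frac{6\beta}{3+\beta}.
\end{equation}
Then $(0,0)$ is regular. In particular, \eqref{power} is not needed if $\alpha>\frac32$.
\end{thm}

For such solutions, any H\"older decay of $\Gamma(\cdot,0)$ at the axis gives a criterion that is supercritical by a power of $R$. For instance, if $u^\theta(\cdot,0)$ is bounded, every $\beta<\frac35$ is allowed. The case $\beta=1$ shows that a singularity cannot hide at the singular time: the singular points at time $t$ are exactly the points near which $\bm u(\cdot,t)$ is not $C^\sigma$ for any $\sigma>\frac12$.

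These results do not settle global regularity, and they do not remove the logarithm from \eqref{log}. We do not claim that the exponents $\frac13$, $\frac92$ and $\frac32$ are optimal.

\section{Proof of Proposition \ref{key}}

By translation and scaling we take $(x_0,t_0)=(0,0)$ and $R=1$. This replaces $K$ by $KR^\alpha$. We may assume $M>0$. In this section $N$ depends only on $\delta$, and $t\in[-1,0]$.

Fix a radial $\chi\in C_c^\infty(B(L))$ with $0\le\chi\le1$, $\chi=1$ in $B(L/2)$ and $|\nabla\chi|+L|\nabla^2\chi|\le N/L$. Put
$$
v=\chi|\bm u|,\qquad e(x_3,t)=\int_{\R^2}|\nabla v|^2\dx_1\dx_2 .
$$
By \eqref{diss} and the Sobolev inequality,
\begin{equation}\label{e}
\int_{-1}^0\int_\R e\dx_3\dt\le NL^{2-\delta},\qquad \|v\|_{L^{6,2}}\le NL^{1-\delta/2}.
\end{equation}
For $r>0$ define
\begin{gather*}
f(x,t)=L^{\delta/2}\int_\R\frac{e(y,t)}{r\,(r^2+(x_3-y)^2)}\dy,\qquad \Phi(x)=\frac1{r^2}+\int_{-1}^0f\ds,\\
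\Phi_+(x,t)=\Phi+\int_{-1}^tf\ds,\qquad \Phi_-(x,t)=\Phi+\int_t^0f\ds .
\end{gather*}
Fix an integer $n\ge10/\delta$ and a smooth nondecreasing function $\psi$ with $\psi(s)=s^n$ for $0\le s\le\frac12$ and $\psi(s)=1$ for $s\ge1$. Our weights are
$$
w=\zeta\,\psi(\Phi),\qquad w_\pm=\zeta\,\psi(\Phi_\pm),\qquad \zeta(x)=\exp\big(-L^{\frac\delta4-1}\sqrt{1+|x|^2}\big).
$$
They take values in $(0,1]$ and equal $\zeta$ for $r\le1$. They are smooth in $x$ and absolutely continuous in $t$.

\begin{lem}[moving weights]\label{weights}
We have $w\le w_\pm\le Nw$ and
\begin{equation}\label{w1}
|\nabla w_\pm|+|\nabla^2w_\pm|+r^{-1}|\partial_rw_\pm|\le Nw_\pm .
\end{equation}
There is $g\ge0$ with $\|g\|_{L^{6,2}}\le NL^{-\delta/4}$ such that
\begin{equation}\label{w2}
|\bm b\cdot\nabla w_\pm|\le\pm\partial_tw_\pm+N(1+g)w_\pm\quad\text{in }B(L/2).
\end{equation}
Moreover $w\ge e^{-2}$ in $B(1)$, and for $0<\alpha\le2$,
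\begin{equation}\label{w3}
w\le NL^{-5}\ \text{ if } r\ge L^{2/3}\text{ or }|x|\ge\frac L4,\qquad \int_{B(L)}r^\alpha w\dx\le\frac N\alpha L^{2+\frac{2\alpha}3}.
\end{equation}
\end{lem}

\begin{proof}
Step 1. Derivatives. The function $\psi$ satisfies
$$
\psi(2s)+s\psi'(s)+s^2|\psi''(s)|\le N\psi(s).
$$
Since $\Phi\le\Phi_\pm\le2\Phi$, the three weights are comparable. Differentiating the kernel in $f$ gives
$$
r|\nabla\Phi_\pm|+r^2|\nabla^2\Phi_\pm|\le N\Phi_\pm .
$$
The derivatives of $\psi$ vanish at $\Phi_\pm$ unless $\Phi_\pm<1$, and then $r>1$. This proves \eqref{w1}; recall that $r^{-1}|\partial_rw_\pm|\le|\nabla^2w_\pm|$ by axial symmetry.

Let $g_1=(v/r-\sqrt f)_+\mathbf 1_{\{r>1\}}$. In $B(L/2)$ we have $|\bm b|\le v$. Evaluating $\psi$ and $\psi'$ at $\Phi_\pm$, we find
$$
|\bm b\cdot\nabla(\psi(\Phi_\pm))|\le N\psi'\Phi_\pm(\sqrt f+g_1)\le\psi'f+N\psi'\Phi_\pm^2+N\psi'\Phi_\pm g_1\le\psi'f+N(1+g_1)\psi .
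$$
Since $\partial_tw_\pm=\pm\zeta\psi'f$, this gives \eqref{w2} with $g=g_1+L^{\frac\delta4-1}v$. The second term of $g$ has the required norm by \eqref{e}.

Step 2. Estimate of $g_1$. Fix $t$. Cover $\{1<r<L\}$ in the $(r,x_3)$ half plane by the squares $S=(\rho,2\rho)\times I$, where $\rho=2^k\in[1,L]$ and $I=(j\rho,(j+1)\rho)$. Put $a_S=\rho^{-3}\int_Ie\dx_3$, so that $f\ge\frac1{10}L^{\delta/2}a_S$ on $S$. Since $v=0$ for $r\ge L$, the Cauchy--Schwarz inequality in $r$ gives $v^2\le e\ln L$ for $r\ge1$. The two-dimensional Sobolev inequality on $S$, with exponent $p=100/\delta$, yields
$$
\Big(\frac1{\rho^2}\iint_Sv^p\dr\dx_3\Big)^{2/p}\le N\iint_S\Big(|\nabla v|^2+\frac{v^2}{\rho^2}\Big)\dr\dx_3\le N\rho^2a_S\ln L .
$$
If $a_S=0$, then $g_1=0$ on $S$. Otherwise $g_1^6\le(v/r)^pf^{3-p/2}$ on $S$, and
$$
\iint_Sg_1^6\,r\dr\dx_3\le N(\ln L)^{p/2}L^{\frac\delta2(3-\frac p2)}\rho^3a_S^3\le NL^{-12}\rho^{-6}\Big(\int_Ie\dx_3\Big)^3 .
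$$
Summing over $I$ and $\rho$, we get $\|g_1(t)\|_{L^6}\le NL^{-2}\|\nabla v(t)\|_{L^2}$. Thus $\|g_1\|_{L^{6,2}}\le N/L$.

Step 3. Size of $w$. In $B(1)$ we have $w=\zeta\ge e^{-2}$. For $|x|\ge L/4$ we have $\zeta\le\exp(-\frac14L^{\delta/4})\le NL^{-5}$. By \eqref{e},
$$
\Phi\le r^{-2}+NL^{2-\delta/2}r^{-3},\qquad \int_{-L}^L\Phi\dx_3\le NL^2r^{-2}.
$$
For $r\ge L^{2/3}$, the first bound gives $w\le N\Phi^n\le NL^{-n\delta/2}\le NL^{-5}$. This region therefore contributes at most $N$ to the integral in \eqref{w3}. For $r<L^{2/3}$ we use $w\le2\Phi$ and the second bound. The contribution is at most $NL^2\int_0^{L^{2/3}}r^{\alpha-1}\dr$, and \eqref{w3} follows.
\end{proof}

Fix $\gamma\ge0$ and let $\Theta$ be either $\Gamma-\gamma$ or $-\Gamma-\gamma$. Define
$$
W=w_-\Theta_+\mathbf 1_{B(L/2)},\qquad m=\sup_{-1\le t\le0}\|W(t)\|_{L^1}.
$$
By \eqref{w3}, we can choose $k_0=NML^{-5}$ so that $w_\pm\Theta_+\le k_0$ for $|x|\ge L/4$. We take $L_0$ large enough that $\|g\|_{L^{6,2}}\le1$.

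To justify integrations by parts, we use a cutoff $\xi(r)$ with $\xi=0$ for $r\le\varepsilon$, $\xi=1$ for $r\ge2\varepsilon$ and $\varepsilon|\xi'|+\varepsilon^2|\xi''|\le N$. Since $\Theta_+\le r|u^\theta|$,
\begin{equation}\label{axis}
\iint\Theta_+\Big(|\bm b||\xi'|+|\xi''|+\frac{|\xi'|}r\Big)\dx\dt\le N\iint_{r<2\varepsilon}\Big(|\bm u|^2+\frac{|u^\theta|}r\Big)\dx\dt\longrightarrow0
\end{equation}
as $\varepsilon\to0$. Here the integrals are over $B(L/2)\times(-1,0)$, and we used $|u^\theta|/r\le|\nabla\bm u|$. Off the axis, \eqref{Gamma} holds classically and both $\bm b$ and $2\bm e_r/r$ are divergence-free.

\begin{lem}[local maximum estimate]\label{max}
For $-1<t\le0$,
$$
\|W(t)\|_{L^\infty}\le N(1+t)^{-3/2}(m+k_0).
$$
\end{lem}

\begin{proof}
By \eqref{w1} and \eqref{w2}, $\cL w_-\le N(1+g)w_-$. Hence, at points off the axis where $W>0$,
$$
\cL W=\Big(\frac{\cL w_-}{w_-}+\frac{2|\nabla w_-|^2}{w_-^2}\Big)W-\frac{2\nabla w_-}{w_-}\cdot\nabla W\le N(1+g)W+N|\nabla W| .
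$$
For $k\ge k_0$, the function $W_k=(W-k)_+$ vanishes outside $B(L/4)$. Multiply by $2W_k\xi$ and integrate by parts. Since $W_k^2\le M\Theta_+$, the terms with derivatives of $\xi$ tend to zero by \eqref{axis}. After Young's inequality we have, for $-1\le t_1<t_2\le0$,
\begin{equation}\label{DG}
\|W_k(t_2)\|_{L^2}^2+\int_{t_1}^{t_2}\|\nabla W_k\|_{L^2}^2\dt\le\|W_k(t_1)\|_{L^2}^2+N\int_{t_1}^{t_2}\!\!\int(1+g)WW_k\dx\dt .
\end{equation}
Now apply Lemma \ref{lemDG}.
\end{proof}

\begin{lem}[transport of mass]\label{mass}
If $L_0$ is large enough, then
\begin{equation}\label{m1}
m\le N\int_{B(L/2)}w\,\Theta_+(x,-1)\dx+\frac{NM}L .
\end{equation}
If $\Theta=\Gamma\ge0$, then also
\begin{equation}\label{m2}
m\le N\int_{B(L/2)}w\,\Gamma(x,0)\dx+\frac{NM}L .
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi_\pm=\chi(2x)w_\pm$ and $\cL^*=\partial_t+\bm b\cdot\nabla+\Delta+\frac2r\partial_r$. By Lemma \ref{weights},
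\begin{equation}\label{adj}
\mp\,\Theta_+\cL^*\varphi_\pm\le N\Theta_+\varphi_\pm+NgW+Nk_0(1+v)\mathbf 1_{B(L/2)} .
\end{equation}
Interpolating between $L^1$ and Lemma \ref{max}, we have
$$
\|W(t)\|_{L^{6/5}}\le N(1+t)^{-1/4}(m+k_0).
$$
The factor $(1+t)^{-1/4}$ is square integrable. Using also \eqref{e}, we see that the space-time integral of the last two terms in \eqref{adj} is at most
$$
\mathcal R=NL^{-\delta/4}m+NL^4k_0\le NL^{-\delta/4}m+NM/L .
$$

Put $I_\pm(t)=\int\Theta_+\varphi_\pm\dx$, so that $\|W(t)\|_{L^1}\le NI_\pm(t)+NL^3k_0$. Off the axis $\cL\Theta_+\le0$ in the sense of distributions. Testing with $\varphi_-\xi$ and using \eqref{axis} and \eqref{adj}, we obtain
$$
I_-(t)\le I_-(-1)+\int_{-1}^t\!\int\Theta_+\cL^*\varphi_-\dx\ds\le I_-(-1)+N\int_{-1}^tI_-\ds+\mathcal R .
$$
If $\Theta=\Gamma\ge0$, then $\Theta_+$ is an exact solution. Testing with $\varphi_+\xi$ gives in the same way
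$$
I_+(t)=I_+(0)-\int_t^0\!\int\Gamma\,\cL^*\varphi_+\dx\ds\le I_+(0)+N\int_t^0I_+\ds+\mathcal R .
$$
In each case we apply Gronwall's inequality and absorb the term $NL^{-\delta/4}m$ into the left side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Since $w_-\ge e^{-2}$ in $B(1)$, Lemma \ref{max} gives $\sup_{Q'}\Theta_+\le N(m+k_0)$. In \eqref{m1} we use $w\le1$ for $r<L^{2/3}$ and $w\le NL^{-5}$ elsewhere. The two choices of $\Theta$ then give \eqref{forward}. Estimate \eqref{backward} follows from \eqref{m2} and the integral bound in \eqref{w3}.
\end{proof}

\section{Local energy estimates}

Proposition \ref{key} gives smallness of $\Gamma$ at one scale, with no decay at smaller scales. We now show that this suffices for regularity. Let $(\bm u,\Pi)$ be an axisymmetric suitable weak solution in $Q(1)$, and let $M=\sup_{Q(3/8)}|\Gamma|$. In this section $N$ may depend on the solution, but not on the small parameters $h$ and $R$.

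We use the following standard facts \cite{CKN,LS,ESS,GKT}.
\begin{enumerate}
\item[(F1)] If $C(z,\rho)+D(z,\rho)$ is below an absolute constant, then $|\nabla^k\bm u|\le N_k\rho^{-1-k}$ in $\overline{Q(z,\rho/2)}$ for all $k\ge0$. The regular set is relatively open in $B(1)\times(-1,0]$, and all spatial derivatives of $\bm u$ are continuous on it.
\item[(F2)] If $C(z,\rho)\to0$ as $\rho\to0$, then $z$ is regular.
\item[(F3)] $D(z,\rho')\le N(\rho'/\rho)D(z,\rho)+N(\rho/\rho')^2C(z,\rho)$ for $0<2\rho'\le\rho$.
\end{enumerate}

\begin{lem}\label{good}
For every small $h>0$ there is $t_1\in(-h,-h/2)$ such that all points of $B(\frac12)\times\{t_1\}$ are regular and $|\nabla^2\bm u(\cdot,t_1)|\le Nh^{-66}$ in $B(\frac12)$.
\end{lem}

\begin{proof}
The function $G(t)=\int_{B(1)}(|\bm u|^{10/3}+|\Pi|^{3/2})\dx$ is integrable on $(-1,0)$. By the weak-type maximal inequality, there is $t_1\in(-h,-h/2)$ with
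$$
\rho^{-2}\int_{t_1-\rho^2}^{t_1}G\dt\le N/h\qquad\text{for all }0<\rho\le\tfrac14 .
$$
Let $z=(x,t_1)$ with $|x|<\frac12$. Then $D(z,\rho)\le N/h$, and H\"older's inequality gives $C(z,\rho)\le N\rho^{3/10}/h$. By (F3) with $\rho=h^{20}$ and $\rho'=h^{22}$, we obtain $C(z,\rho')+D(z,\rho')\le Nh$. Now use (F1).
\end{proof}

The energy estimate in the next lemma is a local form of the argument of Wei \cite{Wei}, with Palasek's bound \cite{Pal} for the stretching term. The unknowns come from \cite{CFZ,LZ}. We start the estimate at the time given by Lemma \ref{good}.

\begin{lem}\label{crit}
There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose that, for a sequence of radii $R\to0$,
\begin{equation}\label{small}
|\Gamma|\le\varepsilon_0|\ln R|^{-5/4}\qquad\text{for } r<R,\ |x_3|<\tfrac14,\ -R^2<t<0 .
\end{equation}
Then $(0,0)$ is regular.
\end{lem}

\begin{proof}
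Step 1. Localization. Choose $-\frac14<a_-<0<a_+<\frac14$ so that the axis points with $x_3=a_\pm$ are regular at time $0$. Let
$$
\cC=\{r<\tfrac14,\ a_-<x_3<a_+\}\subset B(\tfrac38).
$$
By compactness, there are an axisymmetric neighborhood $\cN$ of $\partial\cC$ and $t_*<0$ such that each spatial derivative of $\bm u$ is bounded in $\cN\times(t_*,0]$. Take an axisymmetric $\eta\in C_c^\infty(\cC)$ that equals $1$ near $\cC\setminus\cN$. With $\bm\omega=\nabla\times\bm u$, put
$$
\Omega=\frac{\omega^\theta}r,\qquad V=\frac{u^\theta}r,\qquad J=\frac{\omega^r}r=-\partial_3V,\qquad U=\frac{u^r}r .
$$
On the regular set these functions are smooth in $x$, also across the axis. Write $\Delta_5=\Delta+\frac2r\partial_r$. The vorticity equation shows that $(\wO,\wJ,\wU)=\eta(\Omega,J,U)$ satisfies
\begin{equation}\label{OJ}
\begin{aligned}
(\partial_t+\bm b\cdot\nabla-\Delta_5)\wO&=-2V\wJ+f_1,\\
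(\partial_t+\bm b\cdot\nabla-\Delta_5)\wJ&=(\omega^r\partial_r+\omega^3\partial_3)\wU+f_2,\\
\Delta_5\wU&=\partial_3\wO+f_3 .
\end{aligned}
\end{equation}
The $f_i$ are supported in $\cN$ and are bounded for $t>t_*$. Below, $\|\cdot\|$ is the norm of $L^2(\R^3)$. By Lemma \ref{lemU},
\begin{equation}\label{U}
\|\nabla\wU\|\le\|\wO\|+N,\qquad \|\nabla^2\wU\|\le\|\nabla\wO\|+N .
\end{equation}

Fix a small $R$ from the sequence and set
$$
\ell=|\ln R|,\qquad \varepsilon=\varepsilon_0\ell^{-5/4},\qquad \rho=R^{1000},\qquad H=\varepsilon(\ln\rho)^2=10^6\varepsilon_0\ell^{3/4}.
$$
We may assume $H\ge1$. Define
$$
X(t)=1+\|\wO\|^2+4H^2\|\wJ\|^2 .
$$
Let $t_1$ be given by Lemma \ref{good} with $h=R^4$. Since $|\Omega|+|J|\le N|\nabla^2\bm u|$, we have $X(t_1)\le NH^2R^{-528}$. Let $T\in(t_1,0]$ be maximal such that all points of $\overline\cC\times[t_1,T)$ are regular and $X\le R^{-600}$ on $[t_1,T)$. In Steps 2 and 3 we work on this interval.

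Step 2. The swirl terms. Integrating $\partial_3V=-J$ from $x_3=a_+$ gives $\|V\|_{L^2(\cC)}\le NR^{-300}$. By H\"older's inequality and $(u^\theta)^2\le M|V|$,
\begin{equation}\label{core}
\|V\|_{L^{3/2}(\cC\cap\{r<\rho\})}\le N\rho^{1/3}R^{-300}\le NR^{33},\qquad \|u^\theta\|_{L^3(\cC\cap\{r<\rho\})}\le NR^{16}.
\end{equation}
We split integrals into the regions $r<\rho$, $\rho<r<R$ and $r>R$. In these we use \eqref{core}, $|\Gamma|\le\varepsilon$ and $|\Gamma|\le M$, respectively.

An axisymmetric $\phi\in C_c^\infty(\cC)$ satisfies $\phi^2\le|\ln r|\int_0^\infty|\partial_r\phi|^2r\dr$. Hence
$$
\int_{r>\rho}\frac{\phi^2}{r^2}\dx\le\frac12(\ln\rho)^2\|\nabla\phi\|^2 .
$$
Using the Sobolev inequality in the region $r<\rho$, we obtain for small $R$
\begin{equation}\label{hardy}
\int|V|\phi^2\dx\le H\|\nabla\phi\|^2+MR^{-2}\|\phi\|^2 .
\end{equation}

Next, $r(\omega^r,\omega^3)=(-\partial_3\Gamma,\partial_r\Gamma)$. An integration by parts gives
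$$
\mathcal T:=\int\wJ\,(\omega^r\partial_r+\omega^3\partial_3)\wU\dx=\int\frac\Gamma r\big(\partial_3\wJ\,\partial_r\wU-\partial_r\wJ\,\partial_3\wU\big)\dx .
$$
By Lemma \ref{lemU},
$$
\int_{\rho<r<R}\frac{|\nabla\wU|^2}{r^2}\dx\le(1+2|\ln\rho|)\|\nabla^2\wU\|^2\le 2500\,\ell\,\|\nabla^2\wU\|^2 .
$$
For $r<\rho$ we use $\|\nabla\wU\|_{L^6}\le N\|\nabla^2\wU\|$. Altogether,
\begin{equation}\label{stretch}
|\mathcal T|\le\|\nabla\wJ\|\Big(\big(NR^{16}+50\,\varepsilon\ell^{1/2}\big)\|\nabla^2\wU\|+MR^{-1}\|\nabla\wU\|\Big).
\end{equation}

Step 3. Energy estimate. For $\phi$ as above,
$$
-\int\phi\,\Delta_5\phi\dx=\|\nabla\phi\|^2+2\pi\int\phi^2|_{r=0}\dx_3\ge\|\nabla\phi\|^2 .
$$
Test the second equation of \eqref{OJ} with $\wJ$, and use \eqref{stretch} and \eqref{U}. For small $R$ we get, with an absolute constant $N_0$,
$$
\frac{\rm d}{{\rm d}t}\|\wJ\|^2+\|\nabla\wJ\|^2\le N_0\varepsilon^2\ell\,\|\nabla\wO\|^2+NR^{-2}X .
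$$
Test the first equation with $\wO$, and use $4|\wJ\wO|\le H^{-1}\wO^2+4H\wJ^2$ and \eqref{hardy}. This gives
$$
\frac{\rm d}{{\rm d}t}\|\wO\|^2+\|\nabla\wO\|^2\le4H^2\|\nabla\wJ\|^2+NR^{-2}X .
$$
We have $4H^2N_0\varepsilon^2\ell=4\cdot10^{12}N_0\varepsilon_0^4$. Choose $\varepsilon_0$ so that this number is at most $1$. Adding $4H^2$ times the first inequality to the second yields $X'\le NH^2R^{-2}X$. Since $T-t_1\le R^4$, for small $R$
\begin{equation}\label{X}
X(t)\le NH^2R^{-528}\exp(NH^2R^2)\le R^{-550},\qquad t_1\le t<T .
\end{equation}

Step 4. Continuation. By \eqref{X}, both $\nabla\times\bm b=r\Omega\bm e_\theta$ and $V$ belong to $L^\infty(t_1,T;L^2(\cC))$. Hence $\bm b\in L^\infty(t_1,T;L^6_{\rm loc}(\cC))$. Since $|u^\theta|^3\le M^{3/2}|V|^{3/2}$, H\"older's inequality shows that $C((x,T),s)\to0$ as $s\to0$ for every $x\in\cC$. By (F2), all points of $\overline\cC\times\{T\}$ are regular. If $T<0$, then (F1) and \eqref{X} contradict the maximality of $T$. Thus $T=0$, and $(0,0)$ is regular.
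\end{proof}

\section{Proof of main theorems}

\begin{lem}\label{choice}
Assume \eqref{power}, and let $\frac\beta{1+\beta}<\vartheta<1$. There is $\delta\in(0,1)$ such that \eqref{diss} holds with $L=R^{-\vartheta}$ for all small $R$, uniformly for $z_0=(x_0,0)$ as in \eqref{power}.
\end{lem}

\begin{proof}
The left side of \eqref{diss} is at most
$$
L\big(A(z_0,LR)+E(z_0,LR)\big)\le KL^{1+\beta(1-\vartheta)/\vartheta},
$$
and $\beta(1-\vartheta)<\vartheta$.
\end{proof}

For the Cauchy problem we use the following whole-space result in place of Lemma \ref{crit}. With Wei's earlier theorem \cite{Wei} instead, the same proof gives Theorem \ref{thm2} with exponent $\frac32$ in (a).

\begin{lem}[{\cite[Theorem 1.2]{Pal}}]\label{Pal}
There are absolute constants $c_0,C_0>0$ such that the following holds. Let $\bm u\in C([0,T_*);H^2(\R^3))$ be a maximal axisymmetric strong solution with $\Gamma(0)\in L^\infty$. Put
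$$
M_1=(1+\|\Gamma(0)\|_{L^\infty})\|\bm u(0)\|_{L^2},\qquad M_0=(\|J(0)\|_{L^2}+\|\Omega(0)\|_{L^2})M_1^3 .
$$
Suppose that $|\Gamma|\le\varepsilon$ in $\{r\le r_1\}\times(0,T_*)$, and that some $S\ge0$ satisfies
$$
\varepsilon^4(1+S)^5\le c_0,\qquad S\ge\ln\big(C_0\varepsilon^{-5}\max\{M_0^{1/4},r_1^{-1/2}M_1\}\big).
$$
Then $T_*=\infty$.
\end{lem}

We fix $c_*$ by requiring $12c_*=\min\{\varepsilon_0,(c_0/32)^{1/4}\}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
The first assertion is the case $\beta=1$ of the second. Increasing $\kappa$ shrinks the set in \eqref{conc}, so we may assume $\kappa\ge\frac14$. Then $\vartheta=\frac32-3\kappa$ lies in $(\frac\beta{1+\beta},\frac34]$.

Suppose that \eqref{conc} fails along a sequence of times $t=-R^2\uparrow0$. Take $L=R^{-\vartheta}$ and $\gamma=6c_*|\ln R^2|^{-5/4}$. Note that $L^{2/3}R=|t|^\kappa$ and $LR\to0$. Let $M=\sup_{Q(3/8)}|\Gamma|$. By Lemma \ref{choice} and \eqref{forward}, for small $R$ in the sequence,
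$$
\sup_{B(x_0,R)\times(-R^2/2,0)}|\Gamma|\le\gamma+NM|\ln R|^{-2}+NMR^\vartheta\le2\gamma\le\varepsilon_0\Big|\ln\frac R2\Big|^{-5/4}
$$
at every axis point with $|x_{0,3}|\le\frac14$. This gives \eqref{small} at radius $R/2$. By Lemma \ref{crit}, $(0,0)$ is regular, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first check that $|\Gamma|\le K$ for all times. Let $\Theta=\pm\Gamma-K$, and test $\cL\Theta_+\le0$ with the cutoff $\chi$ of Section 2. In $B(L)$ we have $\Theta_+\le L|\bm u|$ and $\Theta_+\le\Gamma^2/K\le L^2|\bm u|^2/K$. By \eqref{axis} and the strong $L^2$ continuity of $\bm u$ at $t=0$,
$$
\int\Theta_+(x,t)\chi\dx\le N(1+K^{-1})\int_0^t\!\int_{|x|>L/2}|\bm u|^2\dx\ds .
$$
The right side tends to zero as $L\to\infty$, which proves the claim.

Let $t_0=R^2$ be small. Here smallness and the constants $N$ depend only on the quantities listed in the theorem. Put $\gamma=6c_*|\ln t_0|^{-5/4}$ and $L=R^{-\vartheta}$, with $\vartheta\in(\frac12,1)$ chosen below. By the energy inequality, the left side of \eqref{diss} is at most $2K^2L^{1/\vartheta}$ on any time interval of length $R^2$. So \eqref{diss} holds with some $\delta=\delta(\vartheta)$. Apply \eqref{forward} on $(s,s+t_0)$ at every axis point, and let $s\downarrow0$. We obtain
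\begin{equation}\label{cauchy}
\sup_{\{r<R\}\times(t_0/2,t_0)}|\Gamma|\le\gamma+\frac N{R^3}\int_{\{r<R^{1-2\vartheta/3}\}}(|\Gamma_0|-\gamma)_+\dx+NR^\vartheta .
\end{equation}

In case (a) take $\vartheta=\frac34$. The integral is then over $\{r<t_0^{1/4}\}$, and it vanishes by \eqref{log}. In case (b) we use $(|\Gamma_0|-\gamma)_+\le\gamma^{1-p}r^p|u_0^\theta|^p$. The middle term of \eqref{cauchy} is at most $N\gamma^{1-p}R^{p(1-2\vartheta/3)-3}$. Since $p>\frac92$, the exponent of $R$ is positive for $\vartheta$ close to $\frac12$. In both cases,
\begin{equation}\label{tube}
|\Gamma|\le2\gamma\quad\text{in }\{r\le R/2\}\times(t_0/2,t_0).
\end{equation}

Choose $t_1\in(t_0/2,3t_0/4)$ such that the energy inequality holds from $t_1$ and $\|\nabla\bm u(t_1)\|_{L^2}^2\le Y:=4K^2/t_0$. By the $H^1$ local theory and weak--strong uniqueness, $\bm u$ is a strong solution on $[t_1,t_1+cY^{-2}]\subset(t_0/2,t_0)$, where $c>0$ is absolute. On this interval $\int\|\nabla^2\bm u\|_{L^2}^2\dt\le NY$. Thus it contains a time $t_2$ with $\|\bm u(t_2)\|_{H^2}\le Nt_0^{-3/2}$.

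Consider the maximal $H^2$ solution starting from $\bm u(t_2)$. It coincides with $\bm u$ while it exists. Suppose that it ceases to exist at or before time $t_0$. By \eqref{tube}, we may apply Lemma \ref{Pal} with $\varepsilon=2\gamma$, $r_1=R/2$ and $S=|\ln t_0|$. Indeed,
$$
\max\{M_0^{1/4},r_1^{-1/2}M_1\}\le Nt_0^{-3/8},\qquad \varepsilon^4(1+S)^5\le32(12c_*)^4\le c_0 .
$$
The solution is therefore global, a contradiction. Hence $\bm u$ is smooth near every sufficiently small $t_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume $\alpha\le2$. The condition on $\alpha$ in \eqref{final} is equivalent to $\alpha>\frac\beta{1+\beta}(2+\frac{2\alpha}3)$. So there is $\vartheta\in(\frac\beta{1+\beta},1)$ with
$$
\sigma:=\alpha-\vartheta\Big(2+\frac{2\alpha}3\Big)>0 .
$$
By Lemma \ref{choice} and \eqref{backward}, for all small $R$ and all axis points with $|x_{0,3}|\le\frac14$,
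$$
\sup_{B(x_0,R)\times(-R^2/2,0)}\Gamma\le N(R^\sigma+R^\vartheta),
$$
with $N$ independent of $R$ and $x_0$. Thus \eqref{small} holds at radius $R/2$ for all small $R$, and Lemma \ref{crit} completes the proof.
\end{proof}

\appendix
\section{}

We include the form of De Giorgi's iteration used in Section 2.

\begin{lem}\label{lemDG}
Let $W\ge0$ be bounded on $\R^3\times[-1,0]$, with $m=\sup_t\|W(t)\|_{L^1}<\infty$. Let $k_0>0$, and let $g\ge0$ satisfy $\|g\|_{L^{6,2}}\le1$. Suppose that $W_k=(W-k)_+$ belongs to $L^2_tH^1_x$ and satisfies \eqref{DG} for every $k\ge k_0$. Then
$$
Z:=\sup_{-1<t\le0}(1+t)^{3/2}\|W(t)\|_{L^\infty}\le N(m+k_0),
$$
where $N$ depends only on the constant in \eqref{DG}.
\end{lem}

\begin{proof}
Fix $0<\tau\le1$ and put $P(x,s)=W(\sqrt\tau x,\tau s-1)$ for $0\le s\le1$. Then $P$ satisfies \eqref{DG} with $g$ replaced by $\bar g=\tau g(\sqrt\tau x,\tau s-1)$, and $\|\bar g\|_{L^{6,2}}\le\tau^{1/4}\le1$.

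For $\lambda\ge k_0$ and $j\ge0$, let $s_j=\frac34-2^{-j-2}$, $P_j=(P-(2-2^{-j})\lambda)_+$ and
$$
Y_j=\sup_{s_j\le s\le1}\|P_j(s)\|_{L^2}^2+\int_{s_j}^1\|\nabla P_j\|_{L^2}^2\ds .
$$
Let $j\ge1$. On the set $\{P_j>0\}$ we have $P_{j-1}\ge2^{-j}\lambda$ and $P\le2^{j+2}P_{j-1}$. Averaging the initial time in \eqref{DG} over $(s_{j-1},s_j)$, we get
\begin{align*}
Y_j&\le N2^j\int_{s_{j-1}}^1\int_{\{P_j>0\}}(1+\bar g)P_{j-1}^2\dx\ds\\
&\le N8^j\int_{s_{j-1}}^1\int\big(\lambda^{-4/3}P_{j-1}^{10/3}+\lambda^{-1/3}\bar gP_{j-1}^{7/3}\big)\dx\ds\\
&\le N8^j\big(\lambda^{-4/3}Y_{j-1}^{5/3}+\lambda^{-1/3}Y_{j-1}^{7/6}\big).
\end{align*}
The last step uses the embeddings of the energy space into $L^{\frac{10}3,\frac{10}3}$ and $L^{\frac{14}5,\frac{14}3}$. Both exponents of $Y_{j-1}$ exceed $1$, so $Y_j\to0$ if $Y_0/\lambda^2$ is sufficiently small. Hence
$$
\|P(1)\|_{L^\infty}\le N(k_0+Y_0^{1/2}).
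$$

For $s\ge\frac14$ we have $\|P(s)\|_{L^1}\le\tau^{-3/2}m$ and $\|P(s)\|_{L^\infty}\le8\tau^{-3/2}Z$. Averaging the initial time in \eqref{DG} over $(\frac14,\frac12)$ therefore gives
$$
Y_0\le N\int_{1/4}^1\int(1+\bar g)P^2\dx\ds\le N\tau^{-3}\big(mZ+m^{5/6}Z^{7/6}\big),
$$
uniformly in $\lambda$. Taking the supremum over $\tau$, we conclude that
$$
Z\le N\big(k_0+m^{1/2}Z^{1/2}+m^{5/12}Z^{7/12}\big).
$$
Since $Z<\infty$, Young's inequality finishes the proof.
\end{proof}

The following estimates are known; see \cite{Wei,Pal}.

\begin{lem}\label{lemU}
Let $U\in C_c^\infty(\R^3)$ be axisymmetric and $\Delta_5=\Delta+\frac2r\partial_r$. Then $r^{-1}|\partial_rU|\le|\nabla^2U|$, and
$$
\|\nabla U\|_{L^2}^2\le-\int U\Delta_5U\dx,\qquad \|\nabla^2U\|_{L^2}\le\|\Delta_5U\|_{L^2},\qquad \sup_{r>0}\int_\R|\partial_3U|^2\dx_3\le\frac1\pi\|\nabla^2U\|_{L^2}^2 .
$$
\end{lem}

\begin{proof}
The function $r^{-1}\partial_rU$ is the $\bm e_\theta\otimes\bm e_\theta$ entry of $\nabla^2U$. Integration by parts gives
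\begin{gather*}
-\int\frac2rU\partial_rU\dx=2\pi\int U^2|_{r=0}\dx_3\ge0,\\
\int\Delta U\,\frac{\partial_rU}r\dx=\Big\|\frac{\partial_rU}r\Big\|_{L^2}^2+\pi\int|\partial_3U|^2|_{r=0}\dx_3\ge0 .
\end{gather*}
Since $\|\nabla^2U\|_{L^2}=\|\Delta U\|_{L^2}$, these imply the first two integral inequalities. Finally, for $\rho>0$,
$$
\int_\R|\partial_3U(\rho,x_3)|^2\dx_3=2\int_\rho^\infty\!\!\int_\R\partial_3^2U\,\partial_rU\dx_3\dr\le\frac1\pi\|\partial_3^2U\|_{L^2}\Big\|\frac{\partial_rU}r\Big\|_{L^2},
$$
which gives the third.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} T.~Barker and R.~Hu. Norm inflation and swirl dynamics for axisymmetric incompressible fluids. arXiv:2610.33973, 2026.

\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 35:771--831, 1982.

\bibitem{CSTY} C.-C.~Chen, R.~M.~Strain, T.-P.~Tsai, and H.-T.~Yau. Lower bounds on the blow-up rate of the axisymmetric Navier--Stokes equations II. \emph{Comm. Partial Differential Equations}, 34:203--232, 2009.

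\bibitem{CFZ} H.~Chen, D.~Fang, and T.~Zhang. Regularity of 3D axisymmetric Navier--Stokes equations. \emph{Discrete Contin. Dyn. Syst.}, 37:1923--1939, 2017.

\bibitem{CTZ} H.~Chen, T.-P.~Tsai, and T.~Zhang. Remarks on local regularity of axisymmetric solutions to the 3D Navier--Stokes equations. \emph{Comm. Partial Differential Equations}, 47, 2022. arXiv:2201.01766.

\bibitem{ESS} L.~Escauriaza, G.~Seregin, and V.~\v Sver\'ak. $L_{3,\infty}$-solutions of Navier--Stokes equations and backward uniqueness. \emph{Russian Math. Surveys}, 58:211--250, 2003.

\bibitem{GKT} S.~Gustafson, K.~Kang, and T.-P.~Tsai. Interior regularity criteria for suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Math. Phys.}, 273:161--176, 2007.

\bibitem{KNSS} G.~Koch, N.~Nadirashvili, G.~Seregin, and V.~\v Sver\'ak. Liouville theorems for the Navier--Stokes equations and applications. \emph{Acta Math.}, 203:83--105, 2009.

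\bibitem{Lad} O.~A.~Ladyzhenskaya. Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry. \emph{Zap. Nauchn. Sem. LOMI}, 7:155--177, 1968.

\bibitem{LS} O.~A.~Ladyzhenskaya and G.~Seregin. On partial regularity of suitable weak solutions to the three-dimensional Navier--Stokes equations. \emph{J. Math. Fluid Mech.}, 1:356--387, 1999.

\bibitem{LNZ} Z.~Lei, E.~A.~Navas, and Q.~S.~Zhang. A priori bound on the velocity in axially symmetric Navier--Stokes equations. \emph{Comm. Math. Phys.}, 341:289--307, 2016.

\bibitem{LR} Z.~Lei and X.~Ren. Quantitative partial regularity of the Navier--Stokes equations and applications. \emph{Adv. Math.}, 445, 2024.

\bibitem{LZ} Z.~Lei and Q.~S.~Zhang. Criticality of the axially symmetric Navier--Stokes equations. \emph{Pacific J. Math.}, 289:169--187, 2017.

\bibitem{Leray} J.~Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.}, 63:193--248, 1934.

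\bibitem{LP} Z.~Li and X.~Pan. Some remarks on regularity criteria of axially symmetric Navier--Stokes equations. \emph{Commun. Pure Appl. Anal.}, 18, 2019. arXiv:1805.10752.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{Pal} S.~Palasek. A logarithmic regularity criterion for the axisymmetric Navier--Stokes equations. arXiv:2610.29012, 2026.

\bibitem{Pan} X.~Pan. Regularity of solutions to axisymmetric Navier--Stokes equations with a slightly supercritical condition. \emph{J. Differential Equations}, 260:8485--8529, 2016.

\bibitem{Ser12} G.~Seregin. A certain necessary condition of potential blow up for Navier--Stokes equations. \emph{Comm. Math. Phys.}, 312:833--845, 2012.

\bibitem{Ser20} G.~Seregin. Local regularity of axisymmetric solutions to the Navier--Stokes equations. \emph{Anal. Math. Phys.}, 10, 2020.

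\bibitem{Ser22} G.~Seregin. A slightly supercritical condition of regularity of axisymmetric solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.}, 24, 2022. arXiv:2109.09344.

\bibitem{Tao} T.~Tao. Localisation and compactness properties of the Navier--Stokes global regularity problem. \emph{Anal. PDE}, 6:25--107, 2013.

\bibitem{UY} M.~R.~Ukhovskii and V.~I.~Yudovich. Axially symmetric flows of ideal and viscous fluids filling the whole space. \emph{J. Appl. Math. Mech.}, 32:52--61, 1968.

\bibitem{Wei} D.~Wei. Regularity criterion to the axially symmetric Navier--Stokes equations. \emph{J. Math. Anal. Appl.}, 435:402--413, 2016.

\bibitem{Zh} Q.~S.~Zhang. On partial type I solutions to the axially symmetric Navier--Stokes equations. arXiv:2604.07785, 2026.

\end{thebibliography}
\end{document}
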